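\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\gamma}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Heavy-quark energy loss and $p_\perp$-broadening\\ in a SYM plasma of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the length dependence of the energy loss of an ultrarelativistic heavy quark in a strongly-coupled $N=4$ Super Yang-Mills (SYM) plasma, for an arbitrary density profile. The string equation reduces exactly to two transport equations whose nonlinear terms are purely damping. A quark produced in a plasma shorter than the coherence time $t_c=\sqrt\g/\pi T$ loses $\Delta E=\frac{\pi^3}{3}\sqrt\lambda\,T^4L^3$, with explicit error bounds. In a long plasma the string converges exponentially to the trailing string. A quark arriving from outside loses in total an energy proportional to $\g^{4/3}L^{1/3}$ in a thin plasma, parametrically more than previously estimated. Inside that plasma its broadening obeys $-dE/dt=\frac{2\pi}{5}\Delta p_\perp^2$ at leading order.
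\end{abstract}

\section{Introduction}

The matter created in a heavy-ion collision is only a few fermi long. A fast heavy quark can leave it before a steady regime of energy loss has set in. The dependence of the loss on the path length $L$ then matters, and it offers a way to tell a weakly-coupled plasma from a strongly-coupled one.

For the strongly-coupled $N=4$ SYM plasma, Marquet \cite{Marquet} and Dominguez et al.\ \cite{DMMWX} proposed that $\Delta E\sim\sqrt\lambda\,T^4L^3$ and $\Delta p_\perp^2\sim\sqrt\lambda\,T^4L^2$. These laws have been used in phenomenology with a fitted normalization \cite{MR}. They rest on a conjecture about formation times, and come with neither a prefactor nor an error estimate. We are not aware of a derivation from the string equations.

This paper gives such a derivation, and controls the energy loss beyond the expansion in the density of the medium. Earlier results are recalled in Section \ref{sec:known}. In Section \ref{sec:string} the string equation is put in a form in which every term has a definite sign. Section \ref{sec:results} uses this form to obtain the energy loss in thin and in thick matter, and the $p_\perp$-broadening.

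\section{Finite-length effects at weak and strong coupling}
\label{sec:known}

\subsection{The pQCD plasma}

In perturbative QCD (pQCD), an energetic parton crossing a thin medium acquires $\Delta p_\perp^2=\hat qL$ and loses $\Delta E\propto\alpha_sN_c\,\hat qL^2$. The two are tied by the relation \cite{BDMPS}
\be
-\frac{dE}{dt}=\frac{\alpha_sN_c}{4}\,\Delta p_\perp^2\ .
\label{bdmps}
\ee

\subsection{The SYM plasma}

Let $\lambda$ be the 't Hooft coupling and $\g$ the Lorentz factor of the quark. In an infinite plasma the trailing string gives, for $\g\gg1$ \cite{HKKKY,Gubser},
\be
-\frac{dE}{dt}=\frac\pi2\sqrt\lambda\,\g T^2\ .
\label{drag}
\ee
The broadening in that regime is known \cite{Gubser2,CST}, and so is the full distribution of momentum transfer \cite{RSW}.

Finite-length effects appear when $L$ is smaller than
\be
t_c=\frac{\sqrt\g}{\pi T}\ .
\ee
Ref.~\cite{DMMWX} distinguishes a \emph{bare} quark, produced at the start of the medium, from a \emph{dressed} quark, which arrives with its field fully formed. With the saturation scale $Q_s\sim LT^2$, it estimates $\Delta E\sim\sqrt\lambda\,LQ_s^2$ for the first and $\Delta E\sim\sqrt\lambda\,\g Q_s$ for the second.

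Horowitz and Kovchegov \cite{HK} described the medium by a gravitational shock wave and found the stationary string inside it. We use the same geometry and treat the time-dependent problem. Non-stationary drag has been studied numerically \cite{HKKKY,CG,CLR} and in a gradient expansion \cite{RS}. G\"uijosa and Pedraza \cite{GP} computed an early-time rate proportional to $T^4/M^2$ for a quark of finite mass $M$. For light quarks, whose strings follow null geodesics, the loss in a slab was obtained in \cite{CR}.

\section{The heavy-quark string in a finite SYM plasma}
\label{sec:string}

We work at $N_c\to\infty$, $\lambda\to\infty$ and $M\to\infty$. As in \cite{HKKKY,Gubser}, an external force keeps the velocity constant, and the energy loss is the work done by that force. We take $\g\to\infty$ with $L/t_c$ fixed but arbitrary.

\subsection{The background metric}

With unit AdS radius the black brane is $ds^2=r^{-2}(-f\,dt^2+dx^2+dx_\perp^2+dr^2/f)$, where $f=1-(\pi Tr)^4$. Substitute $x=t-y/\g^2$, $r=z/\g$ and $x_\perp=y_\perp/\g$. Up to terms of order $\g^{-2}$,
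\be
ds^2=\frac{1}{z^2}\left(-2\,dt\,dy+m\,z^4dt^2+dy_\perp^2+dz^2\right),\qquad m=\frac{(\pi T)^4}{\g^2}=\frac1{t_c^4}\ .
\label{metric}
\ee
Here $t$ is still the time in the plasma frame, and the quark follows $y=t/2$ at $z=0$.

The metric (\ref{metric}) solves Einstein's equations exactly for any function $m(t)$ \cite{JP,HK}. It then describes a medium with $T_{\mu\nu}n^\mu n^\nu=N_c^2\g^2m/2\pi^2$ along the path of the quark, where $n=(1,\hat x)$. The rescaling suppresses the other components of $T_{\mu\nu}$, and all variations across the path, by powers of $1/\g$. We keep the notation $m=(\pi T(t))^4/\g^2$, which defines $T(t)$ for flowing or non-thermal matter. We assume that $m$ is non-negative, bounded and piecewise continuous, and that it vanishes for $t<0$.

\subsection{The transport equations}

Describe the string by $y(t,z)$, with a dot for $\partial_t$ and a prime for $\partial_z$. Define
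\be
u=y'\ ,\qquad w^2=2\dot y+y'^2-mz^4\ ,\qquad h=u/z\ .
\ee
The induced metric is $z^{-2}[(dz-u\,dt)^2-w^2dt^2]$ and the Nambu-Goto action is $-\frac{\sqrt\lambda}{2\pi}\int dt\,dz\,w/z^2$. The equation of motion and the identity $\partial_ty'=\partial_z\dot y$ read
\be
\partial_t\frac{1}{z^2w}+\partial_z\frac{u}{z^2w}=0\ ,\qquad \dot u+uu'-ww'=2mz^3\ .
\label{eom}
\ee
This is a curved-space version of the known equivalence between light-cone branes and the Chaplygin gas \cite{BH}. The first equation conserves the momentum along $x$. Its flux at the boundary gives
\be
-\frac{dE}{dt}=\frac{\sqrt\lambda}{2\pi}\,\g^2R(t)\ ,\qquad R=\lim_{z\to0}\frac{u}{z^2w}\ .
\ee
We also write $\cE=\int_0^\infty R\,dt$, so that the total loss is $\Delta E=\frac{\sqrt\lambda}{2\pi}\g^2\cE$.

Worldsheet light rays have velocities $a=u+w$ and $b=u-w$. We call them $a$-rays and $b$-rays, and set $D_a=\partial_t+a\partial_z$ and $D_b=\partial_t+b\partial_z$. Equations (\ref{eom}) become
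\be
D_ba=2mz^3-2hw\ ,\qquad D_ab=2mz^3+2hw\ .
\label{ab}
\ee
Now introduce $\alpha$ and $\beta$ by
\be
a'=z\alpha+h\ ,\quad b'=z\beta+h\ ,\qquad\text{that is}\qquad h'=\frac{\alpha+\beta}{2}\ ,\quad w'=z\,\frac{\alpha-\beta}{2}\ .
\label{def}
\ee
Since $D_a-D_b=2w\,\partial_z$, Eq.~(\ref{ab}) gives
\begin{align}
D_aa&=2mz^3+2wz\alpha\ ,& D_bb&=2mz^3-2wz\beta\ ,\nonumber\\
D_aw&=w(z\alpha-h)\ ,& D_bw&=w(z\beta-h)\ ,\label{aux}\\
D_ah&=2mz^2-h^2+w\alpha\ ,& D_bh&=2mz^2-h^2-w\beta\ .\nonumber
\end{align}
Null geodesics of (\ref{metric}) obey $\ddot z=2mz^3$. So $\alpha$ and $\beta$ measure how far the rays are from being geodesics. They are proportional to the null components of the extrinsic curvature, the variables of the Pohlmeyer reduction \cite{dVS}. Mikhailov's vacuum solutions \cite{Mikhailov} have $\alpha=0$.

Differentiating the first of Eqs.~(\ref{ab}) gives $D_ba'=-a'b'+6mz^2-2(hw)'$. Subtracting $D_bh$ leaves
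$D_b(z\alpha)=4mz^2-(z^2\beta+2zh+w)\alpha$. Using $D_bz=zh-w$ and the symmetry $w\to-w$, we arrive at
\be
\boxed{\ D_b\alpha=4mz-(z\beta+3h)\,\alpha\ ,\qquad D_a\beta=4mz-(z\alpha+3h)\,\beta\ .\ }
\label{main}
\ee

On the boundary, $y=t/2$ and $u=0$ give $w=1$. Then (\ref{aux}) gives $h=0$ and $\alpha=\beta$, so that
\be
\alpha(t,0)=\beta(t,0)=R(t)\ .
\label{bc}
\ee
The functions $h$ and $w$ are recovered by integrating (\ref{def}) from $z=0$, which closes the system. Conversely, integrating the sum of Eqs.~(\ref{main}), and $z$ times their difference, over $z$ returns (\ref{eom}).

For constant $m$, the constants $\alpha=\beta=\sqrt m$ solve (\ref{main}). This is the trailing string $y=t/2+\sqrt m\,z^3/3$ of \cite{HK}, and it reproduces (\ref{drag}).

\subsection{Dressed and bare quarks}

A dressed quark is a straight string, so $\alpha=\beta=0$ at $t=0$.

To make a bare quark we follow \cite{DMMWX} and accelerate it uniformly during a short time $t_1$ that ends at $t=0$. In our variables the accelerating string \cite{Xiao} is $y=(z^2-t_1^2)/2(t+t_1)$. At $t=0$ it has $\alpha=\beta=0$, $w=1$ and $h=1/t_1$.

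When the acceleration stops, a kink leaves the origin along an $a$-ray $z=Z(t)$. The velocity $a$ is the same on both sides of the kink. By the first of Eqs.~(\ref{aux}), $w\alpha$ is therefore the same too.

Consider the outer side, $z>Z$. There $\alpha,\beta\ge0$, because the sources in (\ref{main}) are non-negative. Then $D_ah\ge-h^2$ gives $h\ge1/(t+t_1)$, and $D_ab\ge0$ gives $b\ge-1$. On any bounded part of the kink's path it follows that $\alpha\le Ct$, with $C$ independent of $t_1$. The equation for $D_aw$ then gives $w\le C't_1/(t+t_1)$. Hence $w\alpha=O(t_1)$ on the kink.

In the limit $t_1\to0$ the bare quark is thus described by (\ref{main}) in the region $z<Z(t)$, with
\be
\alpha=0\ \text{ on }\ z=Z(t)\ ,\qquad \ddot Z=2mZ^3\ ,\quad Z(0)=0\ ,\quad\dot Z(0)=1\ .
\label{bare}
\ee
If $Z$ diverges at a finite time, we set $Z=\infty$ afterwards. The energy spent on the acceleration does not involve the medium and is not counted.

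\subsection{Positivity and existence at all times}

Follow $\alpha$ backward in time along its $b$-ray. Follow $\beta$ backward along its $a$-ray and, if it reaches the boundary, continue along a $b$-ray using (\ref{bc}). We call these paths \emph{broken rays}. Each ends at $t=0$ or on $z=Z$, where the transported quantity vanishes.

Along a broken ray, (\ref{main}) is a linear equation with a non-negative source. Therefore $\alpha,\beta\ge0$. By (\ref{def}), $h$, $a$ and $b$ are non-decreasing in $z$, so
\be
\alpha,\ \beta,\ h\ge0\ ,\qquad a\ge1\ ,\qquad b\ge-1\ .
\label{pos}
\ee
In particular, the medium never accelerates the quark.

All the nonlinear terms in (\ref{main}) are now seen to be damping terms. Moreover, the broken ray through $(t,z)$ satisfies $z(t')\le z+t-t'$. Hence
\be
\alpha,\beta\ \le\ 4\int_0^tm(t')\,(z+t-t')\,dt'\ \le\ K(t+z)\ ,\qquad K(t)\equiv4\int_0^tm(t')(t-t')\,dt'\ .
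\label{K}
\ee

Local existence and uniqueness follow from the usual iteration along characteristics, in a triangle $t+z\le{\rm const}$. No ray enters the triangle through its slanted side, since $b\ge-1$. The derivatives $\alpha'$ and $\beta'$ obey linear equations whose coefficients are bounded when $\alpha$ and $\beta$ are. The solution therefore continues as long as $\alpha,\beta$ stay bounded and $w>0$. The first condition is guaranteed by (\ref{K}), and the second by the equation for $D_aw$. So the solution exists at all times, for every profile $m(t)$.

\subsection{Introducing the survival factor}

Label the $b$-rays that reach the boundary by their arrival time $t_B$, and let $J=\partial z/\partial t_B$ at fixed $t$. Then $D_bJ=b'J$, with $J=1$ on arrival. Equation (\ref{main}) becomes $D_b(\alpha J)=4mzJ-2h\,\alpha J$. Integrating along each ray and then over $t_B$ gives the exact formula
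\be
\cE=\int dt\,dz\ 4\,m(t)\,z\ S(t,z)\ ,\qquad S=\exp\Big(-2\int h\,dt'\Big)\ .
\label{balance}
\ee
The integral in $S$ runs along the future part of the $b$-ray through $(t,z)$. For a bare quark, (\ref{balance}) is restricted to $z<Z(t)$.

Rays that never arrive have $S=0$, and drop out by themselves. Indeed, (\ref{def}) gives $w\ge1-zh$, so $\dot z\le-1+2zh$ along a $b$-ray. If $\int h\,dt'$ is finite, this forces $z$ to reach zero in a finite time.

For a medium that ends at $t=L$, the same argument gives
\be
\cE=\int_0^LR\,dt+\int dz\ \alpha(L,z)\,S(L,z)\ .
\label{exit}
\ee

We need three bounds on $S$. First, suppose $\alpha,\beta\le\kappa$ everywhere. Then $h\le\kappa z$ and $b\le-1+\kappa z^2$. For $\kappa z^2<1$ this gives $2\int h\,dt'\le-\ln(1-\kappa z^2)$, so for all $z$
\be
S\ge1-\kappa z^2\ .
\label{S1}
\ee
Second, $2w=a-b\le a+1$, so (\ref{ab}) gives $D_b\ln(1+a)\ge-h$. Since $a=1$ on arrival,
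\be
S\le\frac{4}{(1+a)^2}\ .
\label{S2}
\ee
Third, consider a ray that starts after the medium has ended, with initial values $a_0,b_0,w_0$. Let $\chi=\exp\int h\,dt'$, integrated from the starting point. Equation (\ref{aux}) gives $w\ge w_0/\chi$. Then $-D_ba=2hw\ge-2w_0D_b(1/\chi)$, so $a_0-1\ge2w_0(1-1/\chi)$. Dropping the subscripts,
\be
S\ge\left(\frac{1-b}{a-b}\right)^2\qquad\text{for } t\ge L\text{ and } b<1\ .
\label{S3}
\ee

\section{Energy loss and broadening}
\label{sec:results}

\subsection{A bare quark in thin matter}

Let $m$ vanish for $t>L$. Put $\bar m=\sup m$ and $\epsilon=\bar mL^4$, which equals $(L/t_c)^4$ for a uniform slab. We show that for any profile with $\epsilon\le1$,
\be
1-\frac{19}{18}\,\epsilon\ \le\ \frac{\Delta E}{\pi^3\sqrt\lambda\int_0^Lt^2\,T^4(t)\,dt}\ \le\ \Big(1+\frac\epsilon6\Big)^2\ .
\label{result1}
\ee

For $t\le L$, the function $\bar Z=t+\bar mt^5/6$ satisfies $\ddot{\bar Z}\ge2\bar m\bar Z^3$, because $10/3>2(7/6)^3$. Comparison with (\ref{bare}) gives $t\le Z\le\bar Z$. Every broken ray lies in $z\le Z$, so at all times
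\be
\alpha,\beta\le\kappa\equiv4\int_0^LmZ\,dt\le\frac{19}{9}\,\bar mL^2\ .
\ee
In (\ref{balance}) we use $S\le1$ for the upper bound. For the lower bound we use (\ref{S1}) and keep only $z\le t$. This gives
\be
\int_0^Lm\,(2t^2-\kappa t^4)\,dt\ \le\ \cE\ \le\ 2\int_0^Lm\,\bar Z^2\,dt\ ,
\label{sandwich}
\ee
and (\ref{result1}) follows. For a uniform slab the integrals in (\ref{sandwich}) can be done, and they place the ratio between $1-\frac23\epsilon$ and $1+\frac16\epsilon$.

The time at which the energy is lost follows from (\ref{main}) at first order in $m$. The ray that arrives at time $t$ crosses $z=Z$ at time $t/2$, so
\be
-\frac{dE}{dt}=2\pi^3\sqrt\lambda\int_{t/2}^tT^4(t')\,(t-t')\,dt'\ .
\ee
Inside a uniform slab the rate is $\frac{\pi^3}{4}\sqrt\lambda\,T^4t^2$. Only one quarter of the total is lost there. The rest is lost between $t=L$ and $t=2L$.

We now compute the first correction for the uniform slab. Set $L=1$ and $m=\epsilon$. Expanding $S$ in (\ref{balance}) gives
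\be
\cE=2\epsilon\int_0^1Z^2dt-2\epsilon^2\int dt\,dz\ h_1\alpha_1+O(\epsilon^3)\ ,
\ee
where the index 1 denotes the coefficient of $\epsilon$. With $Z=t+\epsilon t^5/10+\dots$, the first term is $\frac23\epsilon+\frac2{35}\epsilon^2$.

For $t<1$, integration along straight rays gives
\be
\alpha_1=\tfrac12(t-z)(t+3z)\ ,\qquad\beta_1=\tfrac12(t-z)^2+2z^2\ ,\qquad h_1=\tfrac12t^2z+\tfrac16z^3\ .
\ee
Then $2\int_0^th_1\alpha_1\,dz=\frac7{30}t^6$, which integrates to $\frac1{30}$.

For $t>1$ one has $\alpha_1=\phi(t+z)$, $\beta_1=\phi(t-z)$ and $h_1=\frac12\int_{t-z}^{t+z}\phi$. Here $\phi(r)=\frac12r^2-2(r-1)|r-1|$ for $0\le r\le2$, and $\phi=0$ beyond. Setting $t+z=1+p$, this region contributes
\be
\frac12\int_0^1dp\,\Big(\frac12+p-\frac32p^2\Big)\Big(p^2+\frac23p^3-\frac23p^4\Big)=\frac{83}{1260}\ .
\ee
Since $\frac2{35}-\frac1{30}-\frac{83}{1260}=-\frac{53}{1260}$, we obtain
\be
\Delta E=\frac{\pi^3}{3}\sqrt\lambda\,T^4L^3\left[1-\frac{53}{840}\Big(\frac L{t_c}\Big)^4+O\Big(\frac{L^8}{t_c^8}\Big)\right].
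\label{result2}
\ee

\subsection{A dressed quark in thin matter}

For a dressed quark the rate satisfies, at all times and for any profile,
\be
K(t)\Big[1-\frac73\,t^2K(t)\Big]\ \le\ R(t)\ \le\ K(t)\ .
\label{result3}
\ee
The upper bound is (\ref{K}). For the lower bound, follow backward the ray that arrives at time $t$, and let $\theta=t-t'$. It has $z\le\theta$ and lies in the region where $\alpha,\beta\le K\equiv K(t)$. Thus $dz/d\theta\ge1-K\theta^2$, so $z\ge\theta(1-K\theta^2/3)$. The damping accumulated between $t'$ and $t$ is $\int(z\beta+3h)\,d\theta\le2K\theta^2$. Hence $R\ge4\int m\,\theta\,(1-\frac73K\theta^2)\,d\theta$, which implies (\ref{result3}).

At leading order, then,
\be
-\frac{dE}{dt}=2\pi^3\sqrt\lambda\int_0^tT^4(t')\,(t-t')\,dt'\ ,
\label{dressed}
\ee
and the right-hand side is an upper bound on the exact rate. Inside a uniform slab it equals $\pi^3\sqrt\lambda\,T^4t^2$, four times the rate of a bare quark.

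The rate (\ref{dressed}) keeps growing after the quark has left the medium. The total loss is therefore not perturbative in the density, however thin the slab. Let $\sigma=\int m\,dt$. Equations (\ref{main}) are invariant under a common rescaling of $t$ and $z$, so the thin limit $\sigma L^3\to0$ can be taken as $L\to0$ at fixed $\sigma$.

By (\ref{K}), velocities and damping rates then stay bounded on bounded ranges of $z$. At $t=L$ we therefore have, uniformly on such ranges,
\be
\alpha,\beta\to4\sigma z\ ,\qquad a\to1+2\sigma z^3\ ,\qquad b\to-1+2\sigma z^3\ .
\ee
The first term of (\ref{exit}) is at most $2\sigma L^2$ and vanishes. In the second term, $\alpha\le a'/z$ and (\ref{S2}) give the uniform tail estimate
\be
\int_{z_0}^\infty\alpha S\,dz\le\frac1{z_0}\int_{z_0}^\infty\frac{4a'\,dz}{(1+a)^2}\le\frac2{z_0}\ .
\label{tail}
\ee
We may thus pass to the limit in the bounds (\ref{S2}) and (\ref{S3}). Up to terms that vanish with $L$,
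\be
\int_0^{\sigma^{-1/3}}4\sigma z\,(1-\sigma z^3)^2\,dz\ \le\ \cE\ \le\ \int_0^\infty\frac{4\sigma z\,dz}{(1+\sigma z^3)^2}\ .
\ee
Evaluating the two integrals,
\be
\Delta E=C\,\frac{\sqrt\lambda}{2\pi}\,\g\,\Big(\g\,\pi^4\!\int T^4dt\Big)^{1/3},\qquad\frac9{10}\le C\le\frac{8\pi}{9\sqrt3}\simeq1.61\ .
\label{result4}
\ee

For a uniform slab this exceeds the estimate $\sqrt\lambda\,\g LT^2$ of \cite{DMMWX} by a factor of order $(t_c/L)^{2/3}$. The form $\Delta E\sim\sqrt\lambda\,\g Q_s$ survives, but with $Q_s\sim(\g T^4L)^{1/3}$ in place of $LT^2$. This agrees with the saturation scale $Q_s^2\sim LT^3/x$ found for deep inelastic scattering on a finite slab \cite{MSX}, evaluated at $x\sim Q_s^2/\omega T$ with $\omega=\g Q_s$.

\subsection{The case of thick matter}

Now let $m$ be constant for $t>0$, and use units with $t_c=1$. We show that, for both bare and dressed quarks,
\be
|R(t)-1|\le C_0\,e^{-\nu t}
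\label{result5}
\ee
for some constants $C_0,\nu>0$. The initial string is far from the trailing one, so linear stability is not enough. The proof has three steps.

\paragraph{A closed region.}
Consider the strip $0\le z\le3$, $t\ge3$. Since $a\ge1$, the $a$-ray through any of its points left the boundary at some $t\ge0$. Along that ray, (\ref{ab}) and (\ref{aux}) give $D_au\ge2z^3$, while $b\ge-1$ gives $a\le2u+1$. Hence $(2u+1)\,du/dz\ge2z^3$, and $u^2+u\ge z^4/2$.

At $z=2$ this gives $u>2$, so $h>1$ for $z\ge2$. As $b'\ge h$, we conclude that $b(t,3)>0$. Backward broken rays therefore stay in the strip down to $t=3$.

Define
\be
\Lambda(t)=\max_{0\le z\le3}\ \max\left(\alpha,\ \beta,\ 1/\alpha,\ 1/\beta\right)\ \ge1\ .
\ee
At $t=3$, $\alpha$ and $\beta$ are continuous. They are also strictly positive, since every broken ray has felt the source. So $\Lambda_0\equiv\Lambda(3)$ is finite.

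\paragraph{$\Lambda$ does not increase.}
Fix $t_0\ge3$ and put $\Lambda=\Lambda(t_0)$. Define $p_\alpha=\Lambda-\alpha$ and $q_\alpha=\alpha-1/\Lambda$, and likewise for $\beta$.

The first of Eqs.~(\ref{main}) is $D_b\alpha=4z(1-\Gamma\alpha)$, with
\be
\Gamma=\frac\beta4+\frac{3}{8z}\int_0^z(\alpha+\beta)\,dz\ \equiv\ \langle\alpha,\beta\rangle\ .
\ee
The bracket is an average with positive weights that sum to one. Therefore
\be
\begin{aligned}
D_bp_\alpha&=-4z\Gamma\,p_\alpha+4z\Lambda\,\langle q_\alpha,q_\beta\rangle\ ,\\
D_bq_\alpha&=-4z\Gamma\,q_\alpha+4z\Lambda^{-1}\langle p_\alpha,p_\beta\rangle\ .
\end{aligned}
\label{pq}
\ee
The same equations hold with $\alpha\leftrightarrow\beta$ and $D_b\to D_a$.

Regard the rays and $\Gamma$ as given. Then (\ref{pq}) is a linear system with non-negative couplings, and its data at $t_0$ are non-negative. Its iterative solution is non-negative term by term. So all $p,q\ge0$ for $t\ge t_0$, which means $\Lambda(t)\le\Lambda(t_0)$.

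\paragraph{$\Lambda-1$ contracts.}
We use a minorization argument of Doeblin type. Let $z_1=(2\Lambda_0)^{-1/2}$, so that $b\le-1+\Lambda_0z^2\le-\frac12$ for $z\le z_1$.

Going backward in time, a broken ray has become a $b$-ray after a time at most 3. After a further time $2z_1<2$ it lies in $z\ge z_1$, and it stays there.

Define
\be
P(t)=\int_0^{z_1}(p_\alpha+p_\beta)\,dz\ ,\qquad Q(t)=\int_0^{z_1}(q_\alpha+q_\beta)\,dz\ .
\ee
Then $P+Q=2z_1\delta$, where $\delta=\Lambda-1/\Lambda$. For $z\ge z_1$ the two sources in (\ref{pq}) are at least $Q/\Lambda_0$ and $P/\Lambda_0$. The damping rate is at most $12\Lambda_0$ everywhere in the strip. Hence, for $t_0+6\le t\le t_0+12$ and all $z\le3$,
\be
p_{\alpha,\beta}\ge c\int_{t_0}^{t-5}Q\,dt'\ ,\qquad q_{\alpha,\beta}\ge c\int_{t_0}^{t-5}P\,dt'\ ,\qquad c=\frac{e^{-144\Lambda_0}}{\Lambda_0}\ .
\ee

Over $[t_0,t_0+1]$, one of the integrals of $P$ and $Q$ is at least $z_1\delta$. Suppose it is that of $Q$; the other case is symmetric. Then $p_{\alpha,\beta}\ge cz_1\delta$ throughout $[t_0+6,t_0+12]$. So $P\ge2cz_1^2\delta$ on $[t_0+6,t_0+7]$, and $q_{\alpha,\beta}\ge2c^2z_1^2\delta$ at time $t_0+12$.

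At that time all four quantities are thus at least $c_1\delta$, with $c_1=2c^2z_1^2$ independent of $t_0$. Note that $\Lambda-1/\alpha=\Lambda q_\alpha/\alpha\ge q_\alpha$, likewise for $\beta$, and that $\delta\ge\Lambda-1$. We conclude that
\be
\Lambda(t_0+12)-1\le(1-c_1)\,\big[\Lambda(t_0)-1\big]\ .
\ee
So $\alpha$ and $\beta$ tend to 1 exponentially in the strip, which proves (\ref{result5}).

\medskip
For a slab of length $L\ge3$, the solution up to $t=L$ is the one just studied. The loss after the exit is the second term of (\ref{exit}). By (\ref{tail}) with $z_0=1$, it is at most $\Lambda_0+2$. Restoring units,
\be
\Delta E=\frac\pi2\sqrt\lambda\,\g T^2\,\big[L+O(t_c)\big]\ ,
\label{result6}
\ee
where the remainder is bounded independently of $L$.

\subsection{Results for $p_\perp$-broadening}

We consider a dressed quark whose string fluctuations are in their ground state before the medium arrives. We define $\Delta p_\perp^2(t)$ as the variance of the accumulated transverse force $\int_{-\infty}^tF\,dt'$, summed over both directions, minus its vacuum value. The calculation is done at first order in $m$, which is the leading order for $t\ll t_c$.

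A small transverse displacement $\xi$ has the action $\frac{\sqrt\lambda}{4\pi}\int dt\,dz\,D_a\xi\,D_b\xi/z^2w$. With (\ref{eom}), its equation of motion is $D_bD_a\xi=-2aw\,\xi'/z$. Define
\be
\eta=\xi'/z\ ,\qquad z\psi=(D_a\xi)'-a\eta\ .
\ee
These definitions give $D_a\eta=\psi-a'\eta$. Differentiating the equation of motion in $z$ gives $D_b(z\psi)=-(zb'+a)\psi-\eta\,D_aa$. Hence
\be
D_a\eta=\psi-a'\eta\ ,\qquad D_b\psi=-(z\beta+3h)\,\psi-2\,(w\alpha+mz^2)\,\eta\ .
\label{perp}
\ee
At the boundary $\eta=0$, and the force is $F=\g\frac{\sqrt\lambda}{2\pi}\psi(t,0)$.

In the vacuum, $\psi=f(t+z)$ and $\eta=\frac12\int_{t-z}^{t+z}f$, where $f$ now denotes the incoming field. Quantizing the modes $e^{-i\omega t}(\sin\omega z-\omega z\cos\omega z)$ gives the standard correlator
\be
\langle F(t)F(t')\rangle_0=\frac{\sqrt\lambda\,\g^2}{2\pi^2}\int_0^\infty d\omega\,\omega^3e^{-i\omega(t-t')}=\frac{N}{(t-t'-i0)^4}\ ,\qquad N=\frac{3\sqrt\lambda\,\g^2}{\pi^2}\ .
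\ee

By linearity it is enough to take $m=\sigma\delta(t)$. At first order, for $t>0$,
\be
\alpha=4\sigma(t+z)\ ,\qquad\beta=4\sigma|t-z|\ ,\qquad h=\begin{cases}4\sigma tz&z<t\ ,\\2\sigma(t^2+z^2)&z>t\ .\end{cases}
\ee
Along the unperturbed ray $z=t-t'$ one finds $\int h\,dt'=\int z\beta\,dt'=\sigma t^3$. Since $b'=z\beta+h$, it follows that $\int(b+1)\,dt'=\sigma t^4/2$. Integrating (\ref{perp}) along this ray gives
\be
\psi(t,0)=f(t)-\sigma\,\theta(t)\left[\frac{t^4}{2}\,\dot f(t)+4t^3f(t)+\int_{-t}^t(3t^2+2tr)\,f(r)\,dr\right].
\ee

Let $\tau=t-t'$ and $s=t+t'$. The change in the force correlator is
\be
N\sigma\,\big[\theta(t)\,W(t,t')+\theta(t')\,W(t',t)\big]\ ,
\ee
where
\be
W(t,t')=\frac{2t^4}{\tau^5}-\frac{4t^3}{\tau^4}+\frac{3t^2+2tt'}{3\tau^3}+\frac t{\tau^2}-\frac{tt'}{3s^3}\ .
\ee
For $t,t'>0$ all the poles in $\tau$ carry the same $i0$ prescription, and they cancel:
\be
W(t,t')+W(t',t)=-\frac{2\,tt'}{3\,(t+t')^3}\ .
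\ee
The medium-induced variance is therefore finite.

Its rate of growth is twice the real part of the correlator, integrated over $t'<t$. There are three contributions, each independent of $t$:
\begin{itemize}
\item The range $0<t'<t$ gives $-\frac1{12}$.
\item For $t'<0$, the first four terms of $W$ give $\frac12-\frac43+\frac16+1=\frac13$.
\item For $t'<0$, the last term, with $s\to s+i0$, gives $\frac16$.
\end{itemize}
The sum is $\frac5{12}$. With two transverse directions, $d\Delta p_\perp^2/dt=\frac53N\sigma$. Superposing sheets,
\be
\Delta p_\perp^2(t)=5\pi^2\sqrt\lambda\int_0^tT^4(t')\,(t-t')\,dt'\ .
\label{result7}
\ee
At the exit of a uniform slab, $\Delta p_\perp^2=\frac{5\pi^2}{2}\sqrt\lambda\,T^4L^2$.

The kernel in (\ref{result7}) is the same as in (\ref{dressed}). At this order we therefore have, for every density profile,
\be
-\frac{dE}{dt}=\frac{2\pi}{5}\,\Delta p_\perp^2\ .
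\label{result8}
\ee
This is the strong-coupling counterpart of (\ref{bdmps}). The coupling drops out because both sides are of order $\sqrt\lambda$.

\section{Conclusions}

At large $\g$, the string dual to a heavy quark in any medium of non-negative density obeys the transport equations (\ref{main}). Their sign structure gives a solution at all times, a non-negative drag, and bounds that hold to all orders in the density. For a uniform plasma of length $L$, with $t_c=\sqrt\g/\pi T$, the results are:
\begin{itemize}
\item for a bare quark and $L\ll t_c$,
\[
\Delta E=\frac{\pi^3}{3}\sqrt\lambda\,T^4L^3\Big[1-\frac{53}{840}\frac{L^4}{t_c^4}+\dots\Big]\ ,
\]
with the bounds (\ref{result1}) valid up to $L=t_c$;
\item for a dressed quark inside a plasma with $L\ll t_c$,
\[
-\frac{dE}{dt}=\pi^3\sqrt\lambda\,T^4t^2\ ,\qquad\Delta p_\perp^2=\frac{5\pi^2}{2}\sqrt\lambda\,T^4t^2\ ;
\]
\item for the total loss of that dressed quark,
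\[
\Delta E=C\,\frac{\sqrt\lambda}{2\pi}\,\g^{4/3}\,(\pi^4T^4L)^{1/3}\ ,\qquad0.9\le C\le1.62\ ;
\]
\item for either quark and $L\gg t_c$,
\[
\Delta E=\frac\pi2\sqrt\lambda\,\g T^2\,[L+O(t_c)]\ .
\]
\end{itemize}

The $L^3$ law of \cite{Marquet,DMMWX} is thus established and normalized. For an expanding medium it becomes $\Delta E=\pi^3\sqrt\lambda\int t^2T^4dt$. The estimate of \cite{DMMWX} for the total loss of a dressed quark has to be revised.

Several questions remain open. We have bounded $C$ but not computed it, and the rate $\nu$ that our proof gives in (\ref{result5}) is far from optimal. The broadening was obtained only at leading order in $t/t_c$, and only for a dressed quark. For a bare quark it must also be separated from the recoil of the production process. Finally, corrections in $1/\g$, $1/M$ and $1/\sqrt\lambda$ have been neglected throughout.

\end{document}
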